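\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conjecture-nonum}{Conjecture}
\newtheorem*{theorem-nonum}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\cl}{cl}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lam}{\lambda}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\up}{^{\uparrow}}
\newcommand{\dn}{^{\downarrow}}
\newcommand{\mor}[1]{m_{#1}^{Morse}}

\begin{document}
\title[Fukaya's conjecture without WKB analysis]
{Fukaya's conjecture on Witten's twisted $A_\infty$-structures without WKB analysis}
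\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Homotopy transfer along Witten's twisted Green operators turns the wedge
product into higher products on the small eigenspaces of the Witten Laplacians.
Fukaya conjectured that these converge to counts of gradient flow trees, and
Chan, Leung and Ma proved it by WKB analysis. We give a short proof with no
asymptotic expansions. One weighted $L^2$ estimate shows that the homotopy
operator moves forms only upward along the gradient flow, and Stokes' theorem
does the rest. The error term improves from $O(\lam^{-1/2})$ to $O(e^{-c\lam})$.
\end{abstract}

\maketitle

\section{Introduction}

The differential forms on a closed manifold $M$ record more than its cohomology.
Together with $d$ and $\wedge$, they determine the real homotopy type when $M$ is
simply connected \cite{Sul}. Hodge theory compresses this algebra to the harmonic
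forms, at the price of replacing the wedge product by a sequence of higher
products \cite{KS}. Morse theory offers a second finite dimensional model. It is
spanned by critical points, and its higher products $\mor k$, introduced by
Fukaya \cite{F93}, count trees of gradient flow lines.

The two models are linked by Witten's differential
$d_f=e^{-\lam f}de^{\lam f}$ \cite{Wit}. If $f$ is Morse--Smale and $\lam$ is
large, integration over descending manifolds gives an isomorphism $\Phi$, with
inverse $\phi$, from the small eigenspace of the Laplacian of $d_f$ to the Morse
complex. Given functions $f_0,\dots,f_k$, one applies this to all the differences
$f_{ij}=f_j-f_i$. The projections $P_{ij}$ to the small eigenspaces, and the
homotopies $H_{ij}$ built from the Green operators, then define products
$m_k(\lam)$ such as
\[
m_3(\lam)(\varphi_3,\varphi_2,\varphi_1)=
P_{03}\big(H_{13}(\varphi_3\wedge\varphi_2)\wedge\varphi_1
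+\varphi_3\wedge H_{02}(\varphi_2\wedge\varphi_1)\big).
\]

\begin{conjecture-nonum}[Fukaya \cite{F05}]
For generic $f_0,\dots,f_k$ and critical points $q_i$ of $f_{(i-1)i}$,
\[
\Phi\big(m_k(\lam)(\phi(q_k),\dots,\phi(q_1))\big)
=\mor k(q_k,\dots,q_1)+O(\lam^{-1/2}).
\]
\end{conjecture-nonum}

\begin{theorem-nonum}
The conjecture holds, and the error is $O(e^{-c\lam})$ for some $c>0$.
\end{theorem-nonum}

The case $k=1$ goes back to Helffer and Sj\"ostrand \cite{HS4}; see also
\cite{BZ}. Chan, Leung and Ma \cite{CLM} proved the conjecture for all $k$. They
localize each coefficient to the gradient trees by decay estimates, and evaluate
the local contributions by Laplace's method. For $k=2$ this takes the WKB
expansions of the eigenforms. For $k\ge3$ it also takes a WKB expansion of the
Green operator along a flow line. That involves a variational construction of the
phase, a hierarchy of transport equations, remainder estimates and an identity
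between Hessian determinants. Ma's equivariant extension \cite{Ma} rests on the
same analysis. Dang and Rivi\`ere \cite{DR} treated $k=2$ by means of
Pollicott--Ruelle resonances, for $C^1$-linearizable flows. We know of no other
proof for $k\ge3$.

We keep a decay estimate and drop all the expansions. This is possible because
the quantity to be computed is topological. After conjugation by $e^{\lam f}$,
the homotopy becomes an operator $\cH$ that moves supports upward along the
gradient flow $\sigma_t$, up to exponentially small errors. So does the
elementary homotopy
\[
K=\int_0^L\sigma_{-t}^*\,\iota_{\nabla f}\,dt .
\]
If $\alpha$ is the form entering an internal edge, then $\cH\alpha$ and $K\alpha$
are primitives of $\alpha$ in a complex that turns out to be acyclic. They
therefore differ by an exact form, up to terms carried by degenerate trees.
Generically there are no such trees, so each $\cH$ may be replaced by $K$.
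Likewise each eigenform may be replaced by a Thom form. The integral that remains
is the intersection number defining $\mor k$.

Several ingredients come from earlier work. The operator $K$ is the finite time
homotopy of Harvey and Lawson \cite{HL}. Kontsevich and Soibelman
\cite[\S6.5]{KS} saw that transfer along the flow homotopy produces gradient
trees; see also \cite{CLMY}. Our decay estimate is a qualitative form of the Agmon
estimates of \cite{HS2,HS4}, and we prove it directly by the conjugation method
of Combes and Thomas \cite{CT}. The term \emph{asymptotic support} is borrowed
from \cite{CLM2}, where a finer notion is used with explicit integral homotopies.
Stokes' theorem is used to compute the Witten differential in \cite{BZ,LNV}. What
we add is the comparison of $\cH$ with $K$ in cohomology with asymptotic supports.

Section~\ref{sec:setting} fixes the setting and states the two classical facts
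that we quote. Section~\ref{sec:proof} deduces the theorem from the decay
estimate, which is proved in Section~\ref{sec:green}. No result of \cite{CLM} is
used.

\section{Setting}\label{sec:setting}

Throughout, $M$ is a closed oriented Riemannian manifold, and $f_0,\dots,f_k$ are
smooth functions whose differences $f_{ij}=f_j-f_i$, $i\ne j$, are Morse--Smale.

\subsection{Morse category}

Let $f$ be Morse--Smale and let $\sigma_t$ be the flow of $\nabla f$. For a
critical point $q$ of index $\deg q$, put
\[
V_q^{\pm}=\{x:\sigma_t(x)\to q\text{ as }t\to\mp\infty\}.
\]
These are embedded submanifolds diffeomorphic to Euclidean spaces, and
$\dim V_q^-=\operatorname{codim}V_q^+=\deg q$. We orient $V_q^-$ (positively if
it is a point), which co-orients $V_q^+$. The Morse complex $CM^*(f)$ has the
critical points as a basis.

Write $x\preceq y$ if a \emph{generalized flow line} runs from $x$ to $y$. This
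means that either $y=\sigma_t(x)$ with $t\ge0$, or there are critical points
$p_1,\dots,p_r$ with $x\in V^-_{p_1}$, $y\in V^+_{p_r}$ and
$V^+_{p_i}\cap V^-_{p_{i+1}}\neq\emptyset$ for $i<r$. This is a partial order
along which $f$ strictly increases. On critical points the index also strictly
increases, by the Morse--Smale condition. For $X\subset M$ put
\[
X\up=\{y: x\preceq y\text{ for some }x\in X\},\qquad
X\dn=\{y: y\preceq x\text{ for some }x\in X\}.
\]

\subsubsection{Directed trees}
Let $k\ge2$. We consider planar directed trees $T$ with $k$ semi-infinite
incoming edges and one semi-infinite outgoing edge, which starts at the
\emph{root}. Every vertex has one outgoing edge and at least two incoming ones.
The set of internal edges is $E(T)$. If all vertices are trivalent, we call $T$ a
\emph{$k$-tree}; then $|E(T)|=k-2$.

Label the $i$-th incoming edge by $(i-1)i$. If edges labelled
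$i_0i_1,\dots,i_{r-1}i_r$ enter a vertex, label the edge leaving it by $i_0i_r$.
An edge $e$ labelled $ij$ carries the function $f_e=f_{ij}$, with flow
$\sigma^e_t$. Along $e$, the symbols $\preceq$, $\uparrow$ and $\downarrow$ refer
to $f_e$.

Given a $k$-tree $T$, forms $\vec\omega=(\omega_k,\dots,\omega_1)$ and operators
$A_e$ for $e\in E(T)$, we define a form $T(\vec\omega;A_e)$ as follows. Feed
$\omega_i$ into the $i$-th incoming edge. At each vertex take the wedge product,
with the edge $jl$ to the left of the edge $ij$. Along each internal edge $e$
apply $A_e$. The result at the root is $T(\vec\omega;A_e)$.

\subsubsection{Morse $A_\infty$ structure}
Fix $\vec q=(q_1,\dots,q_k;p)$ with $q_i\in\Crit f_{(i-1)i}$ and
$p\in\Crit f_{0k}$. Place the root of $T$ at $x\in M$, and flow backward along
each internal edge $e$ for a time $t_e$. This places all the vertices. Let
$\ev_i(x,t)$ be the position of the vertex that ends the $i$-th incoming edge.
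The \emph{gradient trees} of type $T$ are the points of
\[
\cM(T,\vec q\,)=\ev^{-1}\Big(\prod_iV^+_{q_i}\Big),\qquad
\ev=(\ev_i):V_p^-\times(0,\infty)^{E(T)}\to M^k .
\]

\begin{definition}\label{def:generic}
The sequence $(f_0,\dots,f_k)$ is \emph{generic} if $\ev$ is transversal to
$\prod V^+_{q_i}$ for every subsequence, every tree and every choice of critical
points.
\end{definition}

When transversality holds, $\cM(T,\vec q\,)$ is a manifold of dimension
\begin{equation}\label{eq:dim}
\deg p-\sum_i\deg q_i+|E(T)|.
\end{equation}
Suppose that $T$ is a $k$-tree and that this number is zero. Choose forms $\nu_i$
which, along $V^+_{q_i}$, are positive conormal volume elements. The \emph{sign}
of a gradient tree $(x,t)$ is the sign on $T_xV_p^-$ of the form
\begin{equation}\label{eq:sign}
T\big(\vec\nu\,;(\sigma^e_{-t_e})^*\iota_{\nabla f_e}\big).
\end{equation}
Thus co-orientations multiply at a vertex, and lose the flow direction along an
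internal edge. This is the rule of \cite[\S3.4.3]{CLM}, with the edge step read
as $\nu_{\rm start}=df_e\wedge\nu_{\rm end}$, as the degrees require.

The coefficient of $p$ in $\mor k(q_k,\dots,q_1)$ is the sum over all $k$-trees
of the signed counts $\#\cM(T,\vec q\,)$ if \eqref{eq:dim} vanishes, and is zero
otherwise. For $k=1$ and $\deg p=\deg q+1$, the coefficient of $p$ in $\mor1(q)$
is the intersection number of $V_q^+$ with a small level sphere around $p$ in
$V_p^-$.

A \emph{generalized tree} of type $T$ is a choice of a point $x_v\in M$ for each
vertex $v$, such that $x_v\preceq x_{v'}$ along every edge from $v$ to $v'$. Here
the free ends of the semi-infinite edges are placed at the points of $\vec q$.

\begin{definition}
Let $T$ be a $k$-tree for which \eqref{eq:dim} vanishes. We call $(T,\vec q\,)$
\emph{regular} if $\ev$ is transversal to $\prod V^+_{q_i}$, and every
generalized tree of type $T$ consists of the vertices of a gradient tree of type
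$T$.
\end{definition}

\begin{lemma}\label{lem:regular}
For a generic sequence, every such $(T,\vec q\,)$ is regular.
\end{lemma}

\begin{proof}
Join the vertices of a generalized tree by generalized flow lines. Contract the
constant internal edges. Cut the other edges at all critical points lying on
them, except for the prescribed free ends. The pieces are gradient trees of
subsequences, and nonconstant flow lines between critical points. Each piece lies
in a moduli space of nonnegative dimension, given by \eqref{eq:dim} for a tree
and by the index difference minus one for a line. The indices of the cut points
cancel when we add these dimensions. So their sum is $-a-b$, where $a$ counts the
internal edges that were contracted or cut, and $b$ counts the lines. Hence
$a=b=0$.
\end{proof}

\begin{remark}
In \cite[\S2.1.2]{CLM} transversality is written, in an equivalent form, only for
the full sequence and for trivalent trees. The proof there takes the assumption to
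mean regularity (see \S\S3.2.1, 3.3.1 and 3.4.1 of that paper), and regularity is
all that we use. This reading is forced. Section~\ref{sec:conclusion} shows that
the conjecture is false if Definition~\ref{def:generic} omits either the
subsequences or the vertices of higher valence.
\end{remark}

\subsection{Witten's twisted de Rham category}

For a Morse--Smale function $f$, put $d_f=d+\lam\,df\wedge$ and
$\Delta_f=d_fd_f^*+d_f^*d_f$. Let $\Omega_{sm}$ be the sum of the eigenspaces of
$\Delta_f$ with eigenvalues in $[0,1)$, and let $P$ be the orthogonal projection
onto it. Let $G$ be zero on $\Omega_{sm}$ and inverse to $\Delta_f$ on its
orthogonal complement. Then $H=d_f^*G$ satisfies $d_fH+Hd_f=1-P$. Define
\[
\Phi:\Omega_{sm}\to CM^*(f),\qquad
\Phi(\varphi)=\sum_{p\in\Crit f}\Big(\int_{V_p^-}e^{\lam f}\varphi\Big)\,p .
\]
We quote two classical facts. The first is already needed to define $\Phi$, and
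the second is the harmonic oscillator approximation.
\begin{itemize}
\item[(A)] Each $V_p^-$ has finite volume. See Laudenbach's appendix to
\cite{BZ}, and \cite{Min} for arbitrary metrics.
\item[(B)] There is $c_0>0$ such that, for large $\lam$, the operator $\Delta_f$
has no eigenvalue in $[1,c_0\lam)$, and $\Omega_{sm}$ has the same dimension as
$CM^*(f)$ in each degree. See \cite{Wit} and \cite[\S1]{HS4}.
\end{itemize}

A subscript $ij$ or $e$ indicates that $f=f_{ij}$ or $f=f_e$. The products are
$m_1(\lam)=d_{f_{01}}$ and, for $k\ge2$, the sum $m_k(\lam)=\sum_Tm_k^T(\lam)$
over $k$-trees, where
\[
m_k^T(\lam)(\varphi_k,\dots,\varphi_1)=P_{0k}\,T(\vec\varphi\,;H_e).
\]
We can now state the result precisely.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $(f_0,\dots,f_k)$ be generic. There are $\lam_0,C,c>0$ such that, for
$\lam>\lam_0$, every $\Phi_{ij}$ has an inverse $\phi$, and
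\[
\big|\Phi\big(m_k(\lam)(\phi(q_k),\dots,\phi(q_1))\big)-\mor k(q_k,\dots,q_1)\big|
\le Ce^{-c\lam}
\]
for all $q_i\in\Crit f_{(i-1)i}$. More precisely, whether or not the sequence is
generic, for each regular $(T,\vec q\,)$ the coefficient of $p$ in
$\Phi\big(m^T_k(\lam)(\phi(q_k),\dots,\phi(q_1))\big)$ is
$\#\cM(T,\vec q\,)+O(e^{-c\lam})$.
\end{theorem}

\begin{remark}
Like \cite{CLM}, we have left out the Koszul signs in the sums over $T$. Since
the theorem holds for each tree, they can be inserted on both sides.
\end{remark}

\section{Proof of Main Theorem}\label{sec:proof}

We first remove the twist from the differential. Put
\[
\cP=e^{\lam f}Pe^{-\lam f},\qquad \cH=e^{\lam f}He^{-\lam f},\qquad
u_q=e^{\lam f}\phi(q),
\]
the last as soon as $\Phi$ is known to be invertible. Then
\begin{equation}\label{eq:homotopy}
d\cH+\cH d=1-\cP .
\end{equation}
Since $f_{il}=f_{ij}+f_{jl}$, the exponentials are compatible with the wedge
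products. So the coefficient of $p$ contributed by $T$ is
\begin{equation}\label{eq:coefficient}
\int_{V_p^-}\cP_{0k}\,T(u_{q_k},\dots,u_{q_1};\cH_e).
\end{equation}
For numbers depending on $\lam$, we write $a\equiv b$ if $a-b=O(e^{-c\lam})$ for
some $c>0$.

\subsection{Results for a single Morse function}

Fix a Morse--Smale function $f$. The \emph{Agmon distance} $\rho$ is the distance
of the degenerate metric $|df|^2\langle\cdot,\cdot\rangle$. The next lemma is
\cite[Lemma A2.2]{HS4}; we recall its short proof.

\begin{lemma}\label{lem:agmon}
We have $\rho(x,y)\ge f(y)-f(x)$, with equality if and only if $x\preceq y$. In
particular $\preceq$ is a closed relation, and $X\up$ and $X\dn$ are compact if
$X$ is.
\end{lemma}

\begin{proof}
Along any path we have $df(\dot\gamma)\le|df|\,|\dot\gamma|$, with equality on
flow lines. This gives the inequality, and equality when $x\preceq y$.
Conversely, suppose that equality holds. The critical points are isolated, so
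$\rho$ is a length metric inducing the topology of $M$. By compactness there is a
shortest path $\gamma$ from $x$ to $y$, which we parametrize by $\rho$-length.
Then $f$ increases along $\gamma$ at unit speed, so $\gamma$ meets each critical
point at most once. Elsewhere $\gamma$ is a smooth geodesic, and the unit speed
forces $\dot\gamma=\nabla f/|df|^2$. Thus $x\preceq y$.
\end{proof}

\subsubsection{Asymptotic support}

\begin{definition}
A family $\alpha$ of smooth forms, indexed by large $\lam$, is \emph{tempered} if
$\|\alpha\|_{C^m}=O(e^{\epsilon\lam})$ for all $m$ and all $\epsilon>0$. For
compact $Z\subset M$, let $\cA(Z)$ be the complex of tempered families such that
$\|\alpha\|_{C^m(Y)}\equiv0$ for every $m$ and every compact $Y$ disjoint from
$Z$.

For compact sets $B\subset Z$, we write \emph{$\alpha\sim\beta$ on $(Z,B)$} if
$\alpha$ and $\beta$ are cohomologous cocycles of $\cA(Z)/\cA(B)$. That is,
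\[
\alpha,\beta\in\cA(Z),\qquad d\alpha,d\beta\in\cA(B),\qquad
\alpha-\beta\in d\cA(Z)+\cA(B).
\]
\end{definition}

The relation persists when $Z$ and $B$ are enlarged. The product of a tempered
family and an exponentially small one is exponentially small, so
$\cA(Z_1)\wedge\cA(Z_2)\subset\cA(Z_1\cap Z_2)$. Hence, if $\alpha_i\sim\beta_i$
on $(Z_i,B_i)$ for $i=1,2$, the Leibniz rule gives
\begin{equation}\label{eq:vertex}
\alpha_2\wedge\alpha_1\sim\beta_2\wedge\beta_1\quad\text{on}\quad
\big(Z_1\cap Z_2,\ (B_1\cap Z_2)\cup(Z_1\cap B_2)\big).
\end{equation}
The analytic input is the following statement, proved in
Section~\ref{sec:green}.

\begin{theorem}\label{thm:support}
The operators $\cP$ and $\cH$ map $\cA(Z)$ into $\cA(Z\up)$.
\end{theorem}

With \eqref{eq:homotopy}, it shows that
\begin{equation}\label{eq:P}
\alpha\sim\beta\text{ on }(Z,B)\quad\Longrightarrow\quad
\cP\alpha\sim\beta\text{ on }(Z\up,B\up).
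\end{equation}
We now prove one lemma for each kind of edge.

\subsubsection{The outgoing edge}

\begin{lemma}\label{lem:out}
Let $\alpha\sim\beta$ on $(Z,B)$. Let $p$ be a critical point with
$B\cap p\dn=\emptyset$ and $Z\cap p\dn\subset V_p^-$. Then
$\int_{V_p^-}\cP\alpha\equiv\int_{V_p^-}\beta$.
\end{lemma}

\begin{proof}
If $x\preceq y\preceq p$, then $x\in p\dn$, and $x\in V_p^-$ implies
$y\in V_p^-$. So the two conditions on $(Z,B)$ pass to $(Z\up,B\up)$. By
\eqref{eq:P} we have $\cP\alpha-\beta=d\gamma+\eta$ with $\gamma\in\cA(Z\up)$ and
$\eta\in\cA(B\up)$. Choose $\theta\in C_c^\infty(V_p^-)$ equal to $1$ near the
compact set $Z\up\cap p\dn$. Stokes' theorem for $\theta\gamma$ gives
\[
\int_{V_p^-}(\cP\alpha-\beta)=\int_{V_p^-}\big(d((1-\theta)\gamma)+\eta\big).
\]
The closure of $\{\theta\ne1\}$ lies in $p\dn$ and misses $Z\up$, while $p\dn$
misses $B\up$. So the last integrand is uniformly exponentially small, and we
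conclude by (A).
\end{proof}

\subsubsection{The incoming edges}
Let $q$ be a critical point of index $l$. Identify a tubular neighborhood of
$V_q^+$ with $V_q^+\times\R^l$, with coordinates $(x,y)$ such that
$dy=dy_1\wedge\dots\wedge dy_l$ gives the co-orientation. Fix
$\kappa\in C_c^\infty(\R^l)$ with integral $1$.

Call $\chi\in C_c^\infty(V_q^+)$ \emph{adapted} to a compact set
$X\subset V_q^+$, possibly empty, if $\chi=1$ near the compact set
$\{q\}\cup\bigcup_{t\ge0}\sigma_{-t}(X)$. For such a $\chi$, put
\[
\tau_q=\chi(x)\,\lam^l\kappa(\lam y)\,dy,\qquad B_\chi=(\supp d\chi)\up .
\]
This truncated Thom form has width $O(1/\lam)$ and grows polynomially in $\lam$.
Therefore $\tau_q\in\cA(q\up)$ and $d\tau_q\in\cA(B_\chi)$. Within $V_q^+$, a
point is preceded only by $q$ and by its own backward orbit. Hence
\begin{equation}\label{eq:adapted}
B_\chi\cap(X\cup\{q\})=\emptyset .
\end{equation}

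\begin{lemma}\label{lem:in}
For large $\lam$ the map $\Phi$ is an isomorphism, and $u_q\sim\tau_q$ on
$(q\up,B_\chi)$ for every adapted $\chi$. Moreover, $\cP$ maps $\cA(Z)$ into
$\cA\big((Z\up\cap\Crit f)\up\big)$.
\end{lemma}

\begin{proof}
Choose an adapted $\chi$ for each critical point. Let $\deg p=\deg q$. Then
$q\up\cap p\dn$ is empty if $p\ne q$, and is $\{q\}$ if $p=q$. By
\eqref{eq:adapted}, Lemma~\ref{lem:out} applies to $\alpha=\beta=\tau_q$. For
large $\lam$ it gives
\[
\int_{V_p^-}\cP\tau_q\equiv\int_{V_p^-}\tau_q=\delta_{pq},
\]
because $y$ is an oriented coordinate system on $V_q^-$ near $q$. Thus $\Phi$
sends $e^{-\lam f}\cP\tau_q\in\Omega_{sm}$ to $q+O(e^{-c\lam})$. So $\Phi$ is
onto, and it is bijective by (B). Inverting this matrix, we find that
$u_q-\cP\tau_q$ is a combination of the tempered families $\cP\tau_p$ with
exponentially small coefficients. It therefore lies in $\cA(\emptyset)$, and
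$u_q\sim\tau_q$ by \eqref{eq:P}.

For $\alpha\in\cA(Z)$, expand
$\cP\alpha=\sum_q\big(\int_{V_q^-}\cP\alpha\big)u_q$. By
Theorem~\ref{thm:support} and (A), every coefficient is $O(e^{\epsilon\lam})$ for
all $\epsilon>0$. If $q\notin Z\up$, then $q\dn$ misses $Z\up$ and the
coefficient is exponentially small. Since $u_q\in\cA(q\up)$, the last claim
follows.
\end{proof}

\subsubsection{The internal edges}
Fix $L>0$ and put $K=\int_0^L\sigma_{-t}^*\iota_{\nabla f}\,dt$. The operator
$\sigma_{-t}^*$ maps $\cA(Z)$ into $\cA(\sigma_tZ)$, and $K$ maps $\cA(Z)$ into
$\cA(Z\up)$. Cartan's formula gives
\begin{equation}\label{eq:cartan}
dK+Kd=1-\sigma_{-L}^* .
\end{equation}
The next lemma replaces the WKB analysis of the Green operator.

\begin{lemma}\label{lem:edge}
If $\alpha\sim\beta$ on $(Z,B)$, then
\[
\cH\alpha\sim K\beta\quad\text{on}\quad
\big(Z\up,\ Z\cup B\up\cup(\sigma_LZ)\up\big).
\]
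\end{lemma}

\begin{proof}
Put $B'=B\up\cup(\sigma_LZ)\up$ and $\mathcal C=\cA(Z\up)/\cA(B')$. By
Theorem~\ref{thm:support}, $\cH$ and $\cP$ act on $\mathcal C$. Every critical
point in $Z\up$ lies in $(\sigma_LZ)\up$, so $\cP$ acts as zero by
Lemma~\ref{lem:in}. By \eqref{eq:homotopy}, the complex $\mathcal C$ is acyclic.

By \eqref{eq:homotopy}, \eqref{eq:cartan} and the hypothesis, the identities
\[
d(\cH\alpha)=\alpha,\qquad d(K\beta)=\beta,\qquad \alpha-\beta=d\gamma
\]
hold in $\mathcal C$ for some $\gamma\in\cA(Z)$. Thus $\cH\alpha-K\beta-\gamma$
is closed in $\mathcal C$, hence exact. Now pass to the quotient by
$\cA(Z\cup B')$, where $\alpha$, $\beta$ and $\gamma$ vanish.
\end{proof}

\subsection{Proof for $m_1$}
Let $\deg p=\deg q+1$, and let $N\subset V_p^-$ be a small disc around $p$
bounded by a level sphere. No index lies strictly between $\deg q$ and $\deg p$,
so the compact set $X=q\up\cap\partial N$ lies in $V_q^+$. Take $\chi$ adapted to
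$X$. Then $B_\chi$ misses $\partial N$ by \eqref{eq:adapted}. It therefore misses
the compact set $(\partial N)\dn$, which contains $V_p^-\setminus N$. By
Lemma~\ref{lem:in}, (A) and Stokes' theorem,
\[
\int_{V_p^-}du_q\equiv\int_Ndu_q=\int_{\partial N}u_q\equiv\int_{\partial N}\tau_q .
\]
The sphere $\partial N$ meets $V_q^+$ transversally, so for large $\lam$ the last
integral is their intersection number. This proves the case $k=1$.

\subsection{Proof for $m_k$}
Let $k\ge2$. If \eqref{eq:dim} is not zero, then \eqref{eq:coefficient} vanishes
for degree reasons. By Lemma~\ref{lem:regular}, it remains to evaluate
\eqref{eq:coefficient} for a regular pair $(T,\vec q\,)$.

\subsubsection{Choice of cutoffs}
By Lemma~\ref{lem:agmon} the generalized trees form a compact set, and by
regularity each of them is a gradient tree. No internal edge of such a tree is
constant, since its length could then be varied inside the discrete set
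$\cM(T,\vec q\,)$.

The possible endpoints of the $i$-th incoming edge form a compact set
$X_i\subset V^+_{q_i}$. Choose $\chi_i$ adapted to $X_i$, and use it to define
$\tau_{q_i}$.

For an internal edge $e$ from $v$ to $v'$, consider the set of generalized trees
with $\sigma^e_L(x_v)\preceq x_{v'}$. It is compact and decreases with $L$. A
given tree leaves it once $L$ exceeds the length of $e$. Hence it is empty for
large $L$. Fix an $L$ that works for all internal edges, and use it to define the
operators $K_e$.

In view of \eqref{eq:adapted}, \emph{no generalized tree has any of the following
defects}:
\begin{itemize}
\item[(i)] for some $i$, the $i$-th incoming edge ends in $B_{\chi_i}$;
\item[(ii)] $x_v=x_{v'}$ for some internal edge from $v$ to $v'$;
\item[(iii)] $\sigma^e_L(x_v)\preceq x_{v'}$ for some internal edge $e$ from $v$
to $v'$.
\end{itemize}

\subsubsection{Removing the Green operators}
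Work from the incoming edges to the root. Apply Lemma~\ref{lem:in} on each
incoming edge, \eqref{eq:vertex} at each vertex, and Lemma~\ref{lem:edge} on each
internal edge. This yields compact sets $B_T\subset Z_T$ such that
\[
T(u_{q_k},\dots,u_{q_1};\cH_e)\sim T(\tau_{q_k},\dots,\tau_{q_1};K_e)
\quad\text{on }(Z_T,B_T).
\]
The same induction describes these sets. At each stage, a point lies in $Z$
exactly when the part of $T$ treated so far can be placed in $M$, with $\preceq$
holding along its edges, so as to end at that point. If the point lies in $B$,
the placement can be chosen to have a defect. Indeed, (i) comes from
Lemma~\ref{lem:in}. In Lemma~\ref{lem:edge}, the set $Z$ gives (ii) and the set
$(\sigma_LZ)\up$ gives (iii). The set $B\up$ there, and the rule
\eqref{eq:vertex}, carry an earlier defect forward.

So a point of $Z_T\cap p\dn$ is the root of a generalized tree, and lies in
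$V_p^-$ by regularity. A point of $B_T\cap p\dn$ would be the root of a
generalized tree with a defect, so there is none. Lemma~\ref{lem:out} now gives
\begin{equation}\label{eq:reduced}
\int_{V_p^-}\cP_{0k}\,T(u_{q_k},\dots,u_{q_1};\cH_e)\equiv
\int_{V_p^-}T(\tau_{q_k},\dots,\tau_{q_1};K_e).
\end{equation}

\subsubsection{Explicit computation}
Write $\tau_{q_i}=h_i\,dy^{i}$, where $y^i$ are the normal coordinates of
$V^+_{q_i}$ and $h_i=\chi_i\,\lam^{\deg q_i}\kappa_i(\lam y^i)$. By the
definition of $K_e$, the right side of \eqref{eq:reduced} is
\begin{equation}\label{eq:model}
\int_{[0,L]^{E(T)}}\Big(\int_{V_p^-}J\,\prod_i(h_i\circ\ev_i)\Big)\,dt,\qquad
J=T\big(dy^k,\dots,dy^1;(\sigma^e_{-t_e})^*\iota_{\nabla f_e}\big).
\end{equation}

Consider the points $(x,t)$ of the compact set $p\dn\times[0,L]^{E(T)}$ at which
$\ev_i\in\supp\chi_i$ for all $i$. Each of them defines a generalized tree, and
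so belongs to $\cM(T,\vec q\,)$. Conversely, every gradient tree is such a point.
It has $0<t_e<L$, and $\chi_i=1$ near its $i$-th endpoint. Thus
$\cM(T,\vec q\,)$ is compact, hence finite, and the support of the integrand in
\eqref{eq:model} shrinks to it as $\lam\to\infty$.

Near a gradient tree $\Gamma$, the functions $Y=(y^i\circ\ev_i)_i$ form a
coordinate system on $V_p^-\times(0,L)^{E(T)}$, by transversality and because
\eqref{eq:dim} vanishes. The pullback of a form $\omega$ by
$(x,t)\mapsto\sigma_{-t}(x)$ is
\[
\sigma_{-t}^*\omega-dt\wedge\sigma_{-t}^*\iota_{\nabla f}\omega .
\]
Apply this along every internal edge. On $V_p^-\times(0,L)^{E(T)}$ only the term
containing all the $dt_e$ survives, so $dY=\pm J\wedge dt$ there. In particular
$J$ does not vanish on $V_p^-$ at $\Gamma$, and by \eqref{eq:sign} its sign is
the sign of $\Gamma$. For large $\lam$, the contribution of $\Gamma$ to
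\eqref{eq:model} is therefore
\[
\operatorname{sign}(\Gamma)\prod_i\int\lam^{\deg q_i}\kappa_i(\lam y^i)\,dy^i
=\operatorname{sign}(\Gamma).
\]
So \eqref{eq:model} equals $\#\cM(T,\vec q\,)$ for large $\lam$. There are
finitely many pairs $(T,\vec q\,)$, and Theorem~\ref{thm:main} follows. \qed

\section{Estimate for Green operator}\label{sec:green}

We prove Theorem~\ref{thm:support}. It is convenient to use the first order
operator $D=d_f+d_f^*$, whose square is $\Delta_f$, and to put $Q=DG$. For a form
$\omega$ of pure degree, $H\omega$ is the component of $Q\omega$ of one degree
less. So it suffices to treat $\cP$ and $\cQ=e^{\lam f}Qe^{-\lam f}$. Norms
without a subscript are $L^2$ norms.

\subsection{A weighted estimate}

\begin{lemma}\label{lem:weight}
Let $w$ be a real Lipschitz function, locally constant near $\Crit f$, with
$|dw|\le\theta|df|$ almost everywhere for some constant $\theta<1$. Then
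$e^{\lam w}Pe^{-\lam w}$ and $e^{\lam w}Qe^{-\lam w}$ have norm at most $8$ on
$L^2$ for large $\lam$.
\end{lemma}

\begin{proof}
Put $R=\lam^{1/4}$. By (B), for large $\lam$ the circle $|z|=R$ is at distance at
least $R/2$ from the spectrum of $D$, and
\begin{equation}\label{eq:contour}
P=\frac1{2\pi i}\oint_{|z|=R}(z-D)^{-1}dz,\qquad
Q=-\frac1{2\pi i}\oint_{|z|=R}(z-D)^{-1}\frac{dz}{z}.
\end{equation}
For a real covector $\xi$, let $\cl(\xi)=\xi\wedge{}-\iota_\xi$, so that
$|\cl(\xi)\omega|=|\xi||\omega|$. On the Sobolev space $W^{1,2}$ we have
\[
D_w:=e^{\lam w}De^{-\lam w}=D-\lam\cl(dw).
\]
Choose a smooth $\chi:M\to[0,1]$ equal to $1$ near $\Crit f$, with $dw=0$ near
$\supp\chi$. Let $|z|=R$ and $\omega\in W^{1,2}$. Put $\omega_0=\chi\omega$ and
$\omega_1=(1-\chi)\omega$.

On $\omega_0$ the weight has no effect, so
\[
\|(D_w-z)\omega_0\|=\|(D-z)\omega_0\|\ge\tfrac R2\|\omega_0\| .
\]
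For $\omega_1$, recall that $\Delta_f=(d+d^*)^2+\lam^2|df|^2+\lam M_f$, where
$M_f$ is a bundle endomorphism independent of $\lam$. On $\supp(1-\chi)$ the
function $|df|$ is bounded away from zero. So for large $\lam$ we have
$\|D\omega_1\|\ge\frac{1+\theta}2\lam\,\big\||df|\omega_1\big\|$, and hence
\[
\|(D_w-z)\omega_1\|\ge\tfrac{1-\theta}2\lam\,\big\||df|\omega_1\big\|-R\|\omega_1\|
\ge\tfrac R2\|\omega_1\| .
\]
Add the two inequalities and use $[D_w,\chi]=\cl(d\chi)$. This gives
\[
\tfrac R2\|\omega\|\le2\|(D_w-z)\omega\|+2\sup|d\chi|\,\|\omega\| .
\]
For large $\lam$ the last term is at most $\frac R4\|\omega\|$. Therefore
$\|e^{\lam w}(z-D)^{-1}e^{-\lam w}\|\le8/R$, and \eqref{eq:contour} finishes the
proof.
\end{proof}

\subsection{Decay away from the flow}
For nonempty compact sets $X,Y\subset M$, put
\[
\delta(X,Y)=\min_{x\in X,\ y\in Y}\big(\rho(x,y)+f(x)-f(y)\big).
\]
By Lemma~\ref{lem:agmon} this is nonnegative, and it is positive if $Y$ misses
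$X\up$.

\begin{lemma}\label{lem:decay}
Let $A$ be $\cP$ or $\cQ$, and let $\epsilon>0$. For large $\lam$, every form
$\omega$ supported in $X$ satisfies
\[
\|A\omega\|_{L^2(Y)}\le8\,e^{-\lam(\delta(X,Y)-2\epsilon)}\|\omega\| .
\]
\end{lemma}

\begin{proof}
The function $\psi(y)=\min_{x\in X}(f(x)+\rho(x,y))$ is $1$-Lipschitz for $\rho$,
so $|d\psi|\le|df|$ almost everywhere. It satisfies $\psi\le f$ on $X$ and
$\psi\ge f+\delta(X,Y)$ on $Y$. Choose a smooth $F:\R\to\R$ such that
$0\le F'\le\theta$ for some $\theta<1$, $F'=0$ near the finite set
$\psi(\Crit f)$, and $|F(s)-s|\le\epsilon$ on $\psi(M)$. Lemma~\ref{lem:weight}
applies to $w=F\circ\psi$, and gives
\[
\|e^{\lam(w-f)}A\omega\|\le8\|e^{\lam(w-f)}\omega\|.
\]
Finally, $w-f\le\epsilon$ on $X$ and $w-f\ge\delta(X,Y)-\epsilon$ on $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:support}]
Let $A$ be $\cP$ or $\cQ$, and let $\|\cdot\|_m$ be the $W^{m,2}$ norm. Taking
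$X=Y=M$ in Lemma~\ref{lem:decay}, we see that $A$ has norm $O(e^{\epsilon\lam})$
on $L^2$ for every $\epsilon>0$. The operator
\[
\mathcal D=e^{\lam f}De^{-\lam f}=d+d^*+2\lam\iota_{\nabla f}
\]
commutes with $A$ and preserves tempered families. The elliptic estimate for
$d+d^*$ gives
\[
\|A\alpha\|_{m+1}\le C_m\big(\|A\mathcal D\alpha\|_m+\lam\|A\alpha\|_m\big).
\]
By induction on $m$ and Sobolev embedding, $A$ preserves tempered families.

Now let $\alpha\in\cA(Z)$, and let $\eta$ be a smooth function whose support $Y$
misses $Z\up$. Since $\preceq$ is closed, $Z$ has a compact neighborhood $X$ such
that $Y$ misses $X\up$. Choose a cutoff $\zeta$ supported in $X$ and equal to $1$
near $Z$. Then $\|\eta A(\zeta\alpha)\|\equiv0$ by Lemma~\ref{lem:decay}. Also
$\|A((1-\zeta)\alpha)\|\equiv0$, because $\|(1-\zeta)\alpha\|\equiv0$. So the
tempered family $\omega=\eta A\alpha$ is exponentially small in $L^2$. By the
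interpolation inequality $\|\omega\|_m^2\le C_m\|\omega\|\,\|\omega\|_{2m}$, it
is exponentially small in every Sobolev norm. Hence $A\alpha\in\cA(Z\up)$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The limit of $m_k(\lam)$ depends on the Green operators only through the homotopy
formula and the direction in which they move supports. This is why no expansion
is needed, and why no powers of $\lam$ appear in the error.

We end with two examples, not used above, which show that degenerate trees must
be excluded. Take $M=\R/2\pi\mathbb Z$ and $k=3$. Let each $f_{ij}$ have one
maximum and one minimum. The form attached to the minimum is $1$. The form
$u_{ij}$ attached to the maximum is the multiple of $e^{2\lam f_{ij}}dx$ with
integral $1$, and $d\cH_{ij}u=u-u_{ij}$ whenever $\int u=1$. If $q_2$ is a
minimum and $q_1,q_3,p$ are maxima, the two $3$-trees contribute
\[
I_1=\int_M(\cH_{13}u_{23})\,u_{01},\qquad I_2=\int_Mu_{23}\,\cH_{02}u_{01}.
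\]
Transversality is easy to check here. A maximum at an input, or a minimum at the
output, pins the adjacent vertex to a point, and all other conditions are open.
So transversality fails only if a gradient tree has a vertex pinned twice, or a
constant internal edge pinned at both ends.

\begin{itemize}
\item[(a)] Let $f_{01}=f_{23}=\cos x$ and $f_{12}=\sin x$. Transversality holds
for all subsequences and all trivalent trees. The function $g=\cH_{13}u_{23}$
lies in $\cA([0,\pi/4])$ by Theorem~\ref{thm:support}, and $dg$ agrees with
$u_{01}$ near $0$ up to an exponentially small error. Hence
$I_2=I_1\equiv\int_{-1/2}^{1/2}g\,dg\equiv\frac12$. Yet there is no gradient
tree: both vertices would lie at $0$, so the internal edge would have length
zero.
\item[(b)] Let $f_{01}=\sin x$, $f_{12}=-2\cos x$ and $f_{23}=\cos x$.
Transversality holds for the full sequence and all trees. By symmetry the
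function $\cH_{13}u_{23}$ is odd, so it tends to $\frac12$ near $\pi/2$, and
$I_1\equiv\frac12$. By Theorem~\ref{thm:support} we have
$\cH_{02}u_{01}\in\cA([\pi/2,\pi])$, so $I_2\equiv0$. The limit of $I_1+I_2$ is
not an integer.
\end{itemize}

\end{document}
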